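\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\mathbf D}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The first $g$ point counts determine the zeta function]{The first $g$ point counts of an abelian variety determine its zeta function\\ for all but finitely many $(g,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a $g$-dimensional abelian variety over $\F_q$. We prove that the numbers $\#A(\F_{q^n})$, $1\le n\le g$, determine the zeta function of $A$ for all but finitely many pairs $(g,q)$. This holds in every dimension if $q>600$, and over every finite field, including $\F_2$, once $g$ exceeds an absolute constant. The earlier theorem of Chidambaram and Keller requires $q$ to be super-exponential in $g$. We also show that for large $q$ one needs only $g-1$ counts unless $g$ is a power of $2$, and exactly four in dimensions $5$ and $6$. Over small fields the proof combines potential theory with a sieve on the Frobenius power sums.
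\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over $\F_q$, with $L$-polynomial $f_A(T)=\prod_{i=1}^{2g}(1-\alpha_iT)$. Knowing $f_A$ amounts to knowing the zeta function of $A$ or, by Tate's theorem, its isogeny class. The functional equation leaves $g$ unknown coefficients, so one hopes to recover $f_A$ from the first $g$ of the point counts
\[
c_n(A)=\#A(\F_{q^n})=\prod_{i=1}^{2g}(1-\alpha_i^n).
\]

Kedlaya \cite[\S\S8--9]{Ked} recovered $f_A$ from the first $\max\{18,2g\}$ counts, for every $q$, and asked whether fewer than $2g$ would do. The expectation that $g$ counts suffice is recorded, with data for small $g$ and $q$, in \cite[\S5.8]{DKRV}. Chidambaram and Keller \cite[Theorem 1.1]{CK} proved it for
\[
q>\bigl(16g^3p(2g)\bigr)^{2g+2},
\]
where $p$ is the partition function, and asked for a threshold polynomial in $g$. Over a fixed field their theorem covers only finitely many dimensions. We replace the threshold by a constant, and remove it altogether for large $g$.

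\begin{theorem}\label{thm:main}
There is an absolute constant $g_0$ with the following property. Let $A$ and $B$ be abelian varieties of dimension $g$ over $\F_q$ with $c_n(A)=c_n(B)$ for $1\le n\le g$. If
\[
q>600\qquad\text{or}\qquad g\ge g_0,
\]
then $f_A=f_B$. In particular, the first $g$ point counts determine the zeta function and the isogeny class for all but finitely many pairs $(g,q)$.
\end{theorem}

Multiplying both varieties by a power of an elliptic curve shows that $\max\{g,g_0\}$ counts suffice for all $g$ and $q$. The constant $g_0$ comes from a compactness argument, and we give no value for it. Thus the finitely many pairs with $q\le 600$ and $g<g_0$ are not settled here.

The $c_n$ are cyclic resultants of $f_A$. For general polynomials of degree $d$, Hillar and Levine \cite{HL} studied reconstruction from exponentially many cyclic resultants. Like \cite{Ked,CK}, we rely on integrality and the Riemann hypothesis.

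Following \cite{CK}, let $N(g)$ be the least number of initial counts that determine $f_A$ in dimension $g$ for all large $q$. They show that $N(2)=N(3)=2$ and $N(4)=4$, and ask about $g=5,6$. In Section~\ref{sec:remarks} we prove that $N(g)<g$ unless $g$ is a power of $2$, that $N(5)=N(6)=4$, and that $N(g)\gg\sqrt g$.

\subsection*{Outline of the argument}
Suppose $f_A\ne f_B$, and expand $U(z)=\log(f_B/f_A)(z/\sqrt q)=\sum u_mz^m$ in the unit disc. Let $u_k$ be the first nonzero coefficient. The M\"obius inversion of \cite{Ked,CK} gives $k>g/2$. The coefficients up to $u_g$ are then exponentially small, while $u_{2k}$ is close to a nonzero integer. On the other hand, the functional equation implies that $U$ takes each value at most $g$ times, and one expects the first $g$ coefficients of such a function to control the others (compare \cite{GR}). For $q>600$ a single Cauchy estimate gives a contradiction.

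For small $q$ we study a limit $w$ of $g^{-1}\log|U|$ as $g\to\infty$, in the manner of Eremenko and Sodin \cite{ES}. The boundary values of $w$ are negative on a set of positive measure, and this set is disjoint from its antipode. Let $\kappa=\lim k/g$. For $\kappa>3/4$, the disjointness gives an orthogonality relation that contradicts a count of zeros. For $\kappa\le3/4$, a sieve shows that the maximum points of $w$ on each circle are well spread. The negative boundary values then lower the maximum by more than Jensen's formula allows.

\section{Preliminaries on the Frobenius eigenvalues}

Throughout, $A$ and $B$ have dimension $g$ over $\F_q$ and $f_A\ne f_B$. Put
\[
y=q^{-1/2}=e^{-L},\qquad F_A(z)=f_A(yz),\qquad F_B(z)=f_B(yz).
\]
The polynomials $F_A,F_B$ are real, have all their zeros on the unit circle, and are palindromic: $z^{2g}F(1/z)=F(z)$. On the open unit disc $\D$ define
\[
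\delta=F_B-F_A,\qquad V=\frac{\delta}{F_A},\qquad U=\log\frac{F_B}{F_A}=\sum_{m\ge1}u_mz^m .
\]
Thus $V=e^U-1$. Since $mu_m$ is a difference of two sums of $2g$ numbers of modulus one,
\begin{equation}\label{eq:weil}
|u_m|\le 4g/m .
\end{equation}
Let $k$ be the least index with $u_k\neq0$. Then $u_k=\lambda y^k$, where $\lambda$ is the coefficient of $T^k$ in $f_B-f_A$, a nonzero integer.

\begin{lemma}[Valence]\label{lem:valence}
For every complex number $a$, the function $V-a$ has at most $g$ zeros in $\D$, counted with multiplicity.
\end{lemma}

\begin{proof}
The polynomial $\delta-aF_A$ is nonzero and palindromic. If it vanishes to order $j$ at $0$, its other $2g-2j$ zeros are permuted by $z\mapsto1/z$.
\end{proof}

\section{From point counts to power sums}

Put $d_m=u_my^m$ and $D_n=\sum_{j\ge1}d_{jn}$. Since $c_n(A)=q^{gn}\prod_{\zeta^n=1}F_A(y\zeta)$,
\begin{equation}\label{eq:counts}
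\log\frac{c_n(B)}{c_n(A)}=\sum_{\zeta^n=1}U(y\zeta)=nD_n .
\end{equation}
So the $n$-th counts agree exactly when $D_n=0$. The next lemma is a form of the estimates in \cite[\S8]{Ked} and \cite[\S\S3--4]{CK}.

\begin{lemma}\label{lem:seed}
Suppose that $D_n=0$ for $n\le N$, and put $C=4g/N$.
\begin{enumerate}
\item If $J=\lfloor N/k\rfloor\ge2$, then $1-y\le CJy^{(J-1)k}$.
\item For $N/2<n\le N$, both $|u_n|$ and $|u_{2n}+y^{-n}u_n|$ are at most $Cy^n/(1-y^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:weil}, $|d_m|\le Cy^m$ for $m>N$. For (1), write
\[
0=\sum_{i\le J}\mu(i)D_{ik}=d_k+\sum_{j>J}a_jd_{jk},\qquad |a_j|\le J,
\]
and use $|d_k|\ge y^{2k}$. For (2), isolate the first term, or the first two terms, of $D_n$.
\end{proof}

Until Section~\ref{sec:remarks} we assume that the first $g$ counts agree, so $N=g$ and $C=4$. The inequality in (1) is false for $q>600$. It is also false for large $g$, since $J\le g$ and $(J-1)k>g/3$. In both cases, therefore,
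\begin{equation}\label{eq:k}
g/2<k\le g .
\end{equation}

\section{Large fields}

\begin{proposition}\label{prop:600}
We have $q\le600$.
\end{proposition}

\begin{proof}
Suppose $q>600$. By \eqref{eq:counts}, $V(y)=0$, and also $V(-y)=0$ if $g\ge2$. Lemma~\ref{lem:valence} excludes $g=1$ and gives $k\le g-2$. With \eqref{eq:k} this forces $k\ge3$.

By Lemma~\ref{lem:seed}, $|\lambda|\le4$, $|u_{2k}+\lambda|\le5y^3$, and $|u_n|\le5y^n$ for $n\le g$. Hence the coefficient $v_{2k}=u_{2k}+u_k^2/2$ of $z^{2k}$ in $V$ satisfies $|v_{2k}|\ge0.99|\lambda|$.

As $2k>g$, we have $\delta\equiv F_AU\pmod{z^{g+1}}$. The coefficients of $F_A$ are bounded by those of $(1+z)^{2g}$, and $\delta$ is palindromic. So on $|z|=1/8$,
\[
|\delta|\le2(9/8)^{2g}\sum_{n=k}^g|u_n|8^{-n}\le2.06\,|\lambda|(9/8)^{2g}(y/8)^k,
\qquad |F_A|\ge(7/8)^{2g}.
\]
Now $2g\le4k-2$ and $8(9/7)^4y<0.9$, so Cauchy's estimate gives
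\[
0.99\le2.06\,(9/7)^{2g}(8y)^k\le2.06\,(7/9)^2(0.9)^3<0.91,
\]
a contradiction.
\end{proof}

\section{The limit $g\to\infty$}\label{sec:limit}

In Sections \ref{sec:limit}--\ref{sec:small} we fix $q$ and suppose that pairs $A,B$ as above exist for arbitrarily large $g$. We suppress the dependence on $g$ and pass to subsequences freely. Let
\[
\kappa=\lim k/g\in[\tfrac12,1],\qquad s=2\kappa-1 .
\]
We write $z=e^{-t+i\theta}$ and $\check v(z)=v(-z)$. The mean over $\theta$ is $\av{\cdot}$, and the Poisson integral is $P[\cdot]$.

\subsection{Subharmonic limits}
We use the following compactness theorem \cite[Theorem 4.1.9]{Hor}. A sequence of subharmonic functions $v_j$ on a domain, locally uniformly bounded above, either tends to $v=-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$. Along it, $\limsup\sup_Kv_j\le\sup_Kv$ for every compact $K$.

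For a sequence of holomorphic functions $H$, we denote such a limit of $g^{-1}\log|H|$ by $[H]$. It is enough that $H$ be holomorphic on each compact subset for large $g$. An inequality between subharmonic functions that holds almost everywhere holds everywhere. Hence at every point the largest of $[H_1]$, $[H_2]$, $[H_1+H_2]$ occurs at least twice.

Part (2) of the next lemma is a simple case of the potential-theoretic second main theorem of \cite{ES}.

\begin{lemma}\label{lem:deriv}
\leavevmode
\begin{enumerate}
\item We have $[H']\le[H]$. If the inequality is strict at $z_0$, then $[H]$ is constant near $z_0$.
\item The function $\min([H],[H-1])$ is subharmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality follows from Cauchy's estimate and upper semicontinuity. If $[H'](z_0)<\ell<[H](z_0)$, then $H=H(z_0)+O(e^{\ell g})$ on a fixed small disc. So $\max([H],\ell)$ is constant there, with value $[H](z_0)>\ell$. This proves (1).

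By (1), $[H']\le\min([H],[H-1])$. At a point of equality the minimum inherits the sub-mean inequality from $[H']$. Near any other point it is constant.
\end{proof}

Define
\[
U_0=\sum_{m\le g}u_mz^m=(yz)^kE_0,\qquad U_1=\sum_{n\ge k}u_{2n}z^{2n}=z^{2k}E_1 .
\]
By \eqref{eq:weil} and Lemma~\ref{lem:seed}, the coefficients of $E_0,E_1$ are uniformly bounded, and $|E_i(0)|\ge1/2$. We may assume that $E_0,E_1$ converge locally uniformly. Let $\mathcal Z\subset\D$ be the discrete set consisting of $0$ and the zeros of their limits. Call $t$ \emph{regular} if the circle $|z|=e^{-t}$ avoids $\mathcal Z$. We have
\[
[U_0]=-\kappa(L+t),\qquad[U_1]=-2\kappa t,\qquad[U-U_0]\le-t .
\]
Put $w=[U]$ and $\psi(t)=\max_\theta w$. Then $\psi$ is convex and nonincreasing, and
\begin{equation}\label{eq:upper}
\psi(t)\le\max(-\kappa(L+t),-t).
\end{equation}
In particular $U\to0$ locally uniformly, so $[V]=w$.

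Lemma~\ref{lem:seed} gives $u_{2n}=O(y^n)$ for $g/2<n<k$. Therefore, uniformly on $\D$,
\begin{equation}\label{eq:even}
U+\check U=2U_1+O\bigl(|yz|^k+y^{g/2}|z|^g\bigr).
\end{equation}
Put $t_0=L/\max(1,2s)$. For $0<t<t_0$ the error term is exponentially smaller than $|z|^{2k}$. Consequently,
\begin{equation}\label{eq:twice}
\text{for $0<t<t_0$, the largest of $w,\ \check w,\ -2\kappa t$ occurs at least twice.}
\end{equation}
Thus $\psi(t)\ge-2\kappa t$ in this range, and $\psi(0+)=0$.

\begin{lemma}[Jensen]\label{lem:jensen}
For $0<c\le\infty$, the function $t+\av{\max(w,-c)}$ is nondecreasing in $t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:valence} and Jensen's formula, $gt+\av{\log|V-a|}$ is nondecreasing for each $a$. Averaging over $|a|=e^{-cg}$ replaces $\log|V-a|$ by $\max(\log|V|,-cg)$. Divide by $g$ and pass to the limit.
\end{proof}

\subsection{Boundary values}

\begin{lemma}\label{lem:riesz}
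On the unit circle there are a function $b\ge0$ in $L^2$ and positive measures $\omega_1,\omega_2$, of masses $1$ and $1-\kappa$, such that
\[
w=-\kappa t-P[b]-\Gamma,\qquad\partial_tP[b]=P[\omega_1-\omega_2]-\kappa .
\]
Here $\Gamma\ge0$, and as $t\to0$ the quotient $\Gamma/t$ converges in $L^1$ to a function $h_0$ with $h_0\,d\theta/2\pi\le\omega_2$.
\end{lemma}

\begin{proof}
Let $\omega_1$ be a weak limit of the zero counting measure of $F_A$, divided by $2g$. Count the zeros of $\delta/z^k$ in $\overline\D$, those on the circle with weight $1/2$, divide by $g$, and take a weak limit $\sigma$. Its mass is $1-\kappa$. The zeros of $\delta/z^k$ are symmetric under $a\mapsto1/\bar a$. Hence $w=[V]=-\kappa t-\Pi-\Gamma$, where
\[
\Gamma=\int\log\Bigl|\frac{1-\bar az}{z-a}\Bigr|\,d\sigma(a),\qquad
\Pi=\mathrm{const}+2\int\log|1-\bar az|\,d(\omega_1-\sigma)(a).
\]
The functions $\log|1-\bar az|$ are uniformly bounded in $L^2$ on circles, so $\Pi=P[b]$ with $b\in L^2$.

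For $|a|<1$, the integrand of $\Gamma$ divided by $t$ has mean at most $1$ and tends uniformly to the Poisson kernel at $a$. Thus $\Gamma/t$ converges in $L^1$ to the balayage $h_0$ of $\sigma|_\D$. It follows that $w\to-b$ in $L^1$, so $b\ge0$. Finally, let $\omega_2=\sigma|_{\partial\D}+h_0\,d\theta/2\pi$ and use
\[
2\,\partial_t\log|1-\bar az|=\Re\frac{1+\bar az}{1-\bar az}-1 .\qedhere
\]
\end{proof}

By \eqref{eq:twice}, $b\check b=0$ almost everywhere. We shall also use the following form of Poisson's inequality. Suppose $v\le0$ is subharmonic off $\mathcal Z$, and $v\le v_1$, where $v_1\to-b_1$ in $L^1$ as $t\to0$. Then $v$ extends subharmonically to $\D$, and
\begin{equation}\label{eq:poisson}
v\le-P[b_1].
\end{equation}

\begin{lemma}\label{lem:nonzero}
We have $\kappa>1/2$ and $b\ne0$. Moreover $\psi(t)>-2\kappa t$ for $0<t<t_0$.
\end{lemma}

\begin{proof}
Suppose first that $[U-U_0]=-t$ identically. Then $v=g^{-1}\log|(U-U_0)/z^{g+1}|$ tends to $0$ in $L^1_{\rm loc}$. In its Riesz decomposition on a smaller disc, both the mass and the harmonic part tend to $0$. We have $\log|z-a|\ge\log\bigl||z|-|a|\bigr|$, and the right side is integrable in $|z|$ uniformly in $a$. So there are circles with $L/4\le t\le L/2$ on which $v\ge-o(1)$. On them $|U-U_0|>|U_0|$. By Rouch\'e's theorem $U$ has at least $g+1$ zeros, contrary to Lemma~\ref{lem:valence}.

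By the maximum principle and the convexity of the maximum on circles, there is therefore an $\varepsilon>0$ with $[U-U_0]\le-(1+\varepsilon)t$ for $t\le L$. For small $t$ we get $-2\kappa t\le\psi(t)\le-(1+\varepsilon)t$, so $\kappa>1/2$. If $b=0$, Lemma~\ref{lem:jensen} gives $\av w\ge-t$, a contradiction.

Finally, suppose $\psi(t_1)=-2\kappa t_1$ with $0<t_1<t_0$. By convexity $w+2\kappa t\le0$ for $t<t_1$, and by \eqref{eq:twice} the value $0$ is attained there. So $w=-2\kappa t$ on this annulus, and again $b=0$.
\end{proof}

\section{The large range $\kappa>3/4$}\label{sec:large}

Let $\rho$ and $h$ be the densities of the absolutely continuous parts of $\omega_1$ and $\omega_2$, and put $\xi=h-(1-\kappa)$. Let $\varsigma$ be the mass of the singular part $\omega_2^{\rm sing}$. Then $\av\rho\le1$ and $\av\xi=-\varsigma$. Write
\[
P_t(\theta)=\sum_{j\in\Z}\frac{2t}{t^2+(\theta+2\pi j)^2}
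\]
for the Poisson kernel, and $\bar P_t=t^{-1}\int_0^tP_\tau\,d\tau$. Convolutions are taken with respect to $d\theta/2\pi$. Put
\[
\eta_t=\frac{P_t*b-b}{t}=\bar P_t*(\omega_1-\omega_2)-\kappa .
\]
By Fatou's theorem, $\eta_t\to\eta=\rho-1-\xi$ almost everywhere as $t\to0$. Choose regular $t_j\to0$ along which $\Gamma/t\to h_0$ almost everywhere. Along this sequence, for almost every $\theta$,
\[
w=-b-\Phi t+o(t),\qquad \Phi=\kappa+\eta+h_0\le\rho .
\]

\begin{lemma}\label{lem:pointwise}
The following hold for almost every $\theta$.
\begin{enumerate}
\item Either $h_0\ge1-\kappa$, or else $b=\kappa L$ and $\Phi=\kappa$.
\item If $b(\theta)=0$, then $\xi\ge0$, $\Phi\ge1+\eta$, and
\[
0\le\eta_t\le\eta=\int\frac{b(\theta')}{1-\cos(\theta-\theta')}\frac{d\theta'}{2\pi}.
\]
\item If $\check b>0$, then $b=0$ and $\Phi=2\kappa$. If $b=\check b=0$, then $\min(\Phi,\check\Phi)\le2\kappa$.
\end{enumerate}
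\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deriv}(2) with $H=U/U_0$, the function $v=\min(w,[U-U_0])+t$ is subharmonic off $\mathcal Z$. Since $v\le0$ and $v\le w+t$, \eqref{eq:poisson} gives $v\le-P[b]$. Where $w\le[U-U_0]$, this says $\Gamma\ge(1-\kappa)t$. Elsewhere $w=[U_0]=-\kappa(L+t)$. For each $\theta$, one of these alternatives holds for infinitely many $t_j$, which proves (1).

Part (2) follows from (1), since $P_t(\theta)/t$ increases to $1/(1-\cos\theta)$ as $t\to0$. Part (3) follows from \eqref{eq:twice}.
\end{proof}

Discarding a null set, we may therefore choose a measurable set $S\supset\{\check b>0\}$, containing one point of each antipodal pair, such that
\begin{equation}\label{eq:S}
b=0\quad\text{and}\quad0\le\eta_t\le\eta\le s\qquad\text{on }S .
\end{equation}

\begin{lemma}[Orthogonality]\label{lem:orth}
We have $\av{\eta_t\check\eta_t}\to0$ as $t\to0$.
\end{lemma}

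\begin{proof}
Put $I_r(\theta)=r^{-2}\int_{|\theta'-\theta|\le r}b(\theta')\,d\theta'$. For $\theta\in S$ the integral in Lemma~\ref{lem:pointwise}(2) converges, so $I_r(\theta)\to0$ as $r\to0$. Thus $I_r\check I_r\to0$ almost everywhere.

If $\check I_r(\theta)>0$, the arc of integration meets $S$. Evaluating $\eta$ at a point of $S$ in this arc gives $I_r(\theta)=O(1)$, by \eqref{eq:S}. The same holds with $b$ and $\check b$ exchanged, so $I_r\check I_r$ is uniformly bounded. By dominated convergence,
\begin{equation}\label{eq:close}
\iint_{|\theta-\theta'|\le r}b(\theta)\check b(\theta')\,d\theta\,d\theta'\le r^3\int I_r\check I_r\,d\theta=o(r^3).
\end{equation}
Since $b\check b=0$, we have $t^2\av{\eta_t\check\eta_t}=\av{b\cdot(P_{2t}-2P_t)*\check b}$. The series for $P_t$ shows that $P_{2t}-2P_t=O(t^3/(t+|\theta|)^4)$ for $|\theta|\le\pi$. Summing \eqref{eq:close} over $r=2^jt$, $j\ge0$, bounds the last mean by $o(t^2)$.
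\end{proof}

\begin{proposition}\label{prop:large}
The case $\kappa>3/4$ is impossible.
\end{proposition}

\begin{proof}
Put $a_t=s-\eta_t$ and $a=s-\eta=2\kappa-\rho+\xi$. Since $\av{\eta_t}=0$, Lemma~\ref{lem:orth} gives $\av{a_t\check a_t}\to s^2$. On $S$ we have $0\le a_t\le s$. Everywhere,
\[
a_t\le\bigl(s+\kappa+\bar P_t*(h-\rho)\bigr)+\bar P_t*\omega_2^{\rm sing},
\]
where the first term tends to $a$ in $L^1$ and the second has mean $\varsigma$. Applying this bound to the factor $\check a_t$ gives
\begin{equation}\label{eq:lower}
s^2\le2\int_Sa\check a\,\frac{d\theta}{2\pi}+2s\varsigma .
\end{equation}
We claim that almost everywhere on $S$
\begin{equation}\label{eq:claim}
a\check a\le s^2+2\kappa(\xi+\check\xi)+s(\rho+\check\rho-2),
\end{equation}
with strict inequality where $\check b>0$.

If $\check b=0$, then Lemma~\ref{lem:pointwise}(2) gives $\check a\le s$, $\xi,\check\xi\ge0$ and $\rho,\check\rho\ge1$. So \eqref{eq:claim} holds. If $\check b>0$, then $\rho\ge\Phi=2\kappa$, and hence $0\le a\le\min(s,\xi)$. There are two cases.

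\emph{Case $\check\xi\ge0$.} Here $\check a\le2\kappa+\check\xi$, so $a\check a\le2\kappa\xi+s\check\xi$. The right side of \eqref{eq:claim} exceeds this by at least
\[
s^2+s(2\kappa-2)=s(4\kappa-3)>0 .
\]

\emph{Case $\check\xi<0$.} Here $\check h_0<1-\kappa$, so Lemma~\ref{lem:pointwise}(1) gives $\check\rho\ge\check\Phi=\kappa$. Also $\check\xi\ge\kappa-1$ and $\check a\le2\kappa$, so $a\check a\le2\kappa\xi$. The right side of \eqref{eq:claim} exceeds this by at least
\[
s^2-2\kappa(1-\kappa)+s(3\kappa-2)=(4\kappa-3)(3\kappa-1)>0 .
\]

This proves the claim. Since $b\ne0$, integration gives $2\int_Sa\check a\,d\theta/2\pi<s^2-4\kappa\varsigma$. As $2s\le4\kappa$, this contradicts \eqref{eq:lower}.
\end{proof}

\section{The small range $\kappa\le3/4$}\label{sec:small}

Assume $\kappa\le3/4$, so that $t_0=L$. Put $\nu(t)=-\psi(t)/t$. By convexity $\nu$ is nonincreasing, and by \eqref{eq:upper} and Lemma~\ref{lem:nonzero},
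\[
1\le\nu(t)<2\kappa\le3/2\qquad(0<t<L).
\]
Define
\[
\nu_0=\nu(0+),\qquad\nu_1=\nu(L),\qquad c=\nu_1L,\qquad
\beta=\frac{\min(b,c)+\min(\check b,c)}{c}.
\]
Then $0\le\beta\le1$ and $\check\beta=\beta$, and the mean $\bar\beta=\av\beta$ is positive. A \emph{peak} is a point $z$ with $w(z)=\psi(t)$. We bound $\nu_0+\nu_1$ from above by Jensen's formula, and from below by evaluating $P[\beta]$ at peaks.

\subsection{Two inequalities}

\begin{lemma}\label{lem:upper}
We have $(\nu_0-1)+(\nu_1-1)\le\nu_1\bar\beta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:deriv}(2) to $H=U/(U+\check U)$ off $\mathcal Z$, using \eqref{eq:even}. It shows that the mean $m(t)$ of $\max(\min(w,\check w),-c)$ is convex on $(0,L)$. Its limits at the two ends are $-c\bar\beta$ and $-c$, so
\[
m(t)\le-c\bar\beta-\nu_1(1-\bar\beta)t .
\]
Since $\psi(t)\ge-c$ on $(0,L)$, Lemma~\ref{lem:jensen} gives
\[
-c\bar\beta-2t\le2\av{\max(w,-c)}\le\psi(t)+m(t).
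\]
Hence $\nu(t)+\nu_1(1-\bar\beta)\le2$. Let $t\to0$.
\end{proof}

\begin{lemma}\label{lem:peak}
If $t\in(0,L)$ is regular and $z$ is a peak with $|z|=e^{-t}$, then
\[
P[\beta](z)\le\frac{4(\nu(t)-1)t}{(2\nu_1+1)L}.
\]
\end{lemma}

\begin{proof}
We use a differential operator that annihilates $U_0$ and $U_1$. Write $\mathcal D_GH=zG\,(H/G)'$. Off $\mathcal Z$, put
\[
Y=\mathcal D_{U_0}U_1=z^{2k}\bigl(kE_1+zE_1'-zE_1E_0'/E_0\bigr),\qquad
\mathcal L=\mathcal D_Y\mathcal D_{U_0}.
\]
Then $[Y]=-2\kappa t$ and $\mathcal LU_0=\mathcal LU_1=0$. Lemma~\ref{lem:deriv}(1) gives $[\mathcal LH]\le[H]$. Taking $H=U$, $U-U_0$ and $U-2U_1$, and using \eqref{eq:even}, we obtain
\[
[\mathcal LU]\le\min\bigl(w,\ -t,\ \max(\check w,-L/2)\bigr).
\]
By \eqref{eq:poisson} and $b\check b=0$,
\begin{equation}\label{eq:double}
[\mathcal LU]\le-t-P\bigl[b+\min(\check b,L/2)\bigr].
\end{equation}

We claim that $[\mathcal LU](z)=\psi(t)$. Otherwise the value at $z$ drops under one of the two factors of $\mathcal L$. By Lemma~\ref{lem:deriv}(1), near $z$ the function $w$ is then bounded below by a linear function of $t$, of slope $-\kappa$ or $-2\kappa$, with equality at $z$. So the convex function $\psi$ has a supporting line of that slope at $t$. Slope $-2\kappa$ would give $0=\psi(0+)\ge\psi(t)+2\kappa t>0$. Slope $-\kappa$ would give $\psi(t')+\kappa t'\ge\psi(t)+\kappa t>-\kappa L$ for all $t'$, contradicting \eqref{eq:upper} for large $t'$. This proves the claim.

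By \eqref{eq:twice}, $-z$ is also a peak. Average \eqref{eq:double} over $\pm z$ and use $\min(b,L/2)\ge\frac L{2c}\min(b,c)$. The result is $(\nu(t)-1)t\ge\frac12(c+L/2)P[\beta](z)$.
\end{proof}

\subsection{The distribution of the peaks}
Fix $t\in(0,L)$, and let $M$ be the maximum of $|U|$ on $|z|=e^{-t}$. The compactness theorem, the maximum principle and the continuity of $\psi$ give $M=e^{g\psi(t)+o(g)}$.

\begin{lemma}[Sieve]\label{lem:sieve}
Let $p\in\{3,5,11\}$, or let $p=7$ and $\nu(t)<7/5$. Then $\sum_{p\mid m}|u_m|e^{-mt}=o(M)$.
\end{lemma}

\begin{proof}
Let $p'$ be the prime preceding $p$, and choose $\nu'$ with $\nu(t)<\nu'<\min(2\kappa,p/p')$. The terms with $m\le g$ contribute $O(e^{-k(L+t)})$, and those with $m>\nu'g$ contribute $O(e^{-\nu'gt})$. Both are $o(M)$.

Now let $m=pn\in(g,\nu'g]$, so that $p'n\le g$. Use the relation
\[
D_n=0\ \ (p=3),\qquad D_n-D_{2n}=0\ \ (p=5,7),\qquad D_n-D_{2n}-D_{3n}=0\ \ (p=11).
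\]
It has the form $\sum_ja_jd_{jn}=0$ with $|a_j|\le1$, $a_p=1$, and $a_j=0$ for $p'<j<p$. For $j\le p'$, Lemma~\ref{lem:seed} gives $d_{jn}=O(y^{2k})$. For $j>p$, Cauchy's estimate gives $|d_{jn}|\le Me^{-jn(L-t)}$. Since $m<2k$ for large $g$,
\[
|u_m|e^{-mt}=|d_m|e^{m(L-t)}=O\bigl(e^{-2kt}+Me^{-n(L-t)}\bigr).
\]
This is exponentially smaller than $M$, because $\psi(t)>-2\kappa t$ and $n>g/11$.
\end{proof}

For a probability measure $\varpi$ on the unit circle, write $\varpi_j=\int\zeta^j\,d\varpi$.

\begin{lemma}\label{lem:spread}
Let $\gamma=1$, or let $\gamma=0.52$ and $\nu(t)<7/5$. There are a point $z_*$ with $|z_*|=e^{-t}$ and a finitely supported probability measure $\varpi$ such that $\varpi_1=0$, $|\varpi_2|\le\gamma$, and $\zeta z_*^2$ is the square of a peak for every $\zeta$ in the support of $\varpi$.
\end{lemma}

\begin{proof}
Let $Q=3\cdot5\cdot11$ if $\gamma=1$, and $Q=3\cdot5\cdot7\cdot11$ otherwise. Choose $z_g$ on the circle with $|U(z_g)|=M$. We may assume that $z_g\to z_*$, and that $U(\zeta z_g)/U(z_g)\to\chi(\zeta)$ for each $Q$-th root of unity $\zeta$. If $\chi(\zeta)\ne0$, then $\zeta z_*$ is a peak, by upper semicontinuity. By Lemma~\ref{lem:sieve}, $\chi$ is a nonzero linear combination of the characters $\zeta^j$ with $(j,Q)=1$.

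Since $Q$ is odd, $\Sigma=\{\zeta^2:\chi(\zeta)\ne0\}$ is also the support of such a combination. Such a combination sums to zero over each coset of the cube roots of unity. By Vandermonde's determinant, it cannot vanish at $\varphi(Q)$ consecutive $Q$-th roots of unity. So the gaps in $\Sigma$ are at most $360^\circ\varphi(Q)/Q$, which is less than $180^\circ$ for $Q=165$ and less than $150^\circ$ for $Q=1155$. In particular $0$ lies in the convex hull of $\Sigma$, which settles the case $\gamma=1$. Now let $Q=1155$.

Suppose that some gap, from the angle $\alpha$ to $\alpha'$, exceeds $120^\circ$. Then $\alpha+120^\circ$ is not in $\Sigma$, so $\alpha-120^\circ$ is. The points $\zeta_1,\zeta_2,\zeta_3$ at the angles $\alpha-120^\circ,\alpha,\alpha'$ carry a probability measure with $\varpi_1=0$. Integrating $\zeta^{-1}\prod_i(\zeta-\zeta_i)$ against it gives
\[
|\varpi_2|=|\zeta_1\zeta_2+\zeta_1\zeta_3+\zeta_2\zeta_3|=|\zeta_1+\zeta_2+\zeta_3|\le2\sin15^\circ<0.52 .
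\]

Suppose instead that all gaps are at most $120^\circ$. We show that $\varpi_1=0$ and $|\varpi_2|\le1/2$ can be achieved. If not, separation of convex sets gives a function
\[
R(\theta)=\Re(a_1e^{i\theta}+a_2e^{2i\theta})-\gamma',\qquad|a_2|=1,\quad\gamma'>1/2,
\]
that is positive on $\Sigma$. (The case $a_2=0$ is excluded because $0$ lies in the convex hull of $\Sigma$.) Perturbing $\gamma'$, we may assume that the real zeros of $R$ are simple. Pair the endpoints of each arc on which $R<0$, and pair the nonreal zeros by conjugation. This gives
\[
R(\theta)=2\bigl(\ell_1-\cos(\theta-\theta_1)\bigr)\bigl(\ell_2-\cos(\theta-\theta_2)\bigr),
\]
where each $\ell_i$ either exceeds $1$ or is the cosine of half the length of such an arc. These arcs avoid $\Sigma$, so $\ell_i\ge1/2$. Then $-\gamma'=\av R=2\ell_1\ell_2+\cos(\theta_1-\theta_2)\ge-1/2$, a contradiction.
\end{proof}

\subsection{The contradiction}
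Lemma~\ref{lem:peak} for small $t$ shows that $\bar\beta<1$. Put
\[
x=\frac{\pi\bar\beta}2,\qquad K_\gamma(r)=\frac{1-R_\gamma(r)}{1+R_\gamma(r)},\qquad
R_\gamma(r)=r^2\,\frac{r+\gamma}{1+\gamma r}.
\]

\begin{lemma}\label{lem:pick}
For regular $t\in(0,L)$, and $\gamma$ as in Lemma~\ref{lem:spread},
\[
\arctan\bigl(K_\gamma(e^{-2t})\tan x\bigr)\le\frac{2\pi(\nu(t)-1)t}{(2\nu_1+1)L}.
\]
\end{lemma}

\begin{proof}
Since $\check\beta=\beta$, there is a holomorphic map $G$ from $\D$ to the upper half-plane with $\arg G(z^2)=\pi P[\beta](z)$. So $\arg G(0)=2x$, and by Carath\'eodory's inequality the Taylor coefficients of $G$ of positive index are at most $2\Im G(0)$ in modulus. The function $\tilde G(Z)=\int G(\zeta Z)\,d\varpi(\zeta)$ also maps to the upper half-plane, and
\[
\frac{\tilde G(Z)-G(0)}{\tilde G(Z)-\overline{G(0)}}=Z^2G_1(Z),\qquad|G_1|\le1,\quad|G_1(0)|\le\gamma .
\]
By the Schwarz--Pick lemma, the left side has modulus at most $R_\gamma(|Z|)$. So the hyperbolic distance from $\tilde G(z_*^2)$ to $G(0)$ is at most $-\log K_\gamma(e^{-2t})$. The function $\log\tan(\frac12\arg W)$ is $1$-Lipschitz for the metric $|dW|/\Im W$. Hence
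\[
\tfrac12\arg\tilde G(z_*^2)\ge\arctan\bigl(K_\gamma(e^{-2t})\tan x\bigr).
\]
On the other hand, $\arg\tilde G(z_*^2)$ is at most the largest value of $\arg G(\zeta z_*^2)$ on the support of $\varpi$. Lemma~\ref{lem:peak} bounds these values.
\end{proof}

\begin{proposition}\label{prop:small}
The case $\kappa\le3/4$ is impossible.
\end{proposition}

\begin{proof}
Let $\gamma=0.52$ if $\nu_0<7/5$, and $\gamma=1$ otherwise. In Lemma~\ref{lem:pick}, first let $t\to L$, noting that $K_\gamma$ is decreasing and $e^{-2L}\le1/2$. Then divide by $t$ and let $t\to0$, noting that $K_\gamma(e^{-2t})/t\to2+\frac{1-\gamma}{1+\gamma}$ and $L\ge\frac12\log2$. Add the two resulting inequalities and apply Lemma~\ref{lem:upper}. This gives
\begin{equation}\label{eq:final}
\Theta_\gamma(x):=\frac{\arctan\bigl(K_\gamma(\frac12)\tan x\bigr)}x
+\frac{\log2}2\Bigl(2+\frac{1-\gamma}{1+\gamma}\Bigr)\frac{\tan x}x
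\le\frac{4\nu_1}{2\nu_1+1}.
\end{equation}
Both numerators are convex on $[0,\pi/2)$ and vanish at $0$, so $\Theta_\gamma$ is increasing. Also $\Theta_{0.52}\ge\Theta_1$, and $K_1(\frac12)=3/5$.

Since $1\le\nu_1\le\nu_0$, Lemma~\ref{lem:upper} gives $\nu_0\le1+\bar\beta$ and $\nu_1\le2/(2-\bar\beta)$. As $\nu_1\le3/2$, the right side of \eqref{eq:final} is at most $\min\{8/(6-\bar\beta),\,3/2\}$. There are three cases.
\begin{itemize}
\item If $\bar\beta<2/5$, then $\gamma=0.52$, and $\Theta_\gamma(x)\ge\Theta_{0.52}(0+)>0.66+0.80>10/7$.
\item If $2/5\le\bar\beta\le1/2$, then $\Theta_\gamma(x)\ge\Theta_1(\pi/5)=1.4557\ldots>16/11$.
\item If $\bar\beta>1/2$, then $\Theta_\gamma(x)\ge\Theta_1(\pi/4)=1.570\ldots>3/2$.
\end{itemize}
Each case contradicts \eqref{eq:final}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:600}, a pair with $f_A\ne f_B$ and the same first $g$ counts can exist only for $q\le600$. If such pairs existed in arbitrarily large dimension, infinitely many dimensions would occur for a single $q$. Section~\ref{sec:limit} would then produce a limit $\kappa\in[\frac12,1]$, and Propositions \ref{prop:large} and \ref{prop:small} exclude every such value.
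\end{proof}

\section{Optimality and remarks}\label{sec:remarks}

For large $q$ the number of counts can usually be lowered.

\begin{proposition}\label{prop:fewer}
Let $g\ge3$ and $N\in\{g-1,g-2\}$. If the interval $(N,g]$ contains no power of $2$, then $N(g)\le N$. In particular $N(5)=N(6)=4$.
\end{proposition}

\begin{proof}
The hypothesis forces $N\ge2$. Suppose that for arbitrarily large $q$ there are pairs with $f_A\ne f_B$ and $D_1=\dots=D_N=0$. We may assume that $k$ is constant and that $F_A,F_B$ converge as $q\to\infty$. Since $V(\pm y)=0$, Lemma~\ref{lem:valence} gives $k\le g-2\le N$. Lemma~\ref{lem:seed} gives $k>N/2$, $|u_{2k}|\ge1-o(1)$, and $d_m=O(y^{2m})$ for $m\le N$.

Let $m_0$ be the least index for which $u_{m_0}$ does not tend to $0$. Then $N<m_0\le2k$. Also $m_0\le g$, because the limits of $F_A,F_B$ are distinct palindromic polynomials. We have $|d_{m_0}|\asymp y^{m_0}$ and $\sum_{m>m_0}|d_m|=o(y^{m_0})$. The only possible index strictly between $N$ and $m_0$ is $m_0-1$.

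If $m_0<2k$, then $d_{m_0}$ dominates whichever of $D_2$ and $D_1-D_2$ contains it, which is impossible. So $m_0=2k$, and by hypothesis this is not a power of $2$. Let $n$ be the largest power of $2$ dividing $2k$. Then $n\le N$, and $n$ divides neither $k$ nor $2k-1$. So $d_{2k}$ dominates $D_n$, again a contradiction.

Taking $(g,N)=(5,4)$ and $(6,4)$ gives $N(5),N(6)\le4$. The reverse inequalities follow from $N(4)=4$ and the monotonicity of $N(g)$, both proved in \cite[\S7]{CK}.
\end{proof}

No bounded number of counts works in all dimensions.

\begin{proposition}
If $2\sum_{n\le N}\varphi(n)\le g$, then $N(g)>N$. Hence $N(g)\ge(\pi/\sqrt6-o(1))\sqrt g$.
\end{proposition}

\begin{proof}
Let $q$ be a large prime. Define $H,R\in\Z[T]$ by
\[
H(X+q/X)=X^g+(q/X)^g,\qquad R(T)=\prod_{\operatorname{ord}\zeta\le N}(T-\zeta-q/\zeta).
\]
On $[-2\sqrt q,2\sqrt q]$ the polynomial $H$ takes the values $\pm2q^{g/2}$ alternately at $g+1$ points, while $|R|\le(\sqrt q+1)^g<2q^{g/2}$. So $H$ and $H+R$ each have $g$ roots inside this interval.

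Thus $X^gH(X+q/X)$ and $X^g(H+R)(X+q/X)$ are distinct Weil polynomials without real roots. Since $q$ is prime, the Honda--Tate theorem realizes both as characteristic polynomials of abelian varieties. They agree at all roots of unity of order at most $N$, so the first $N$ counts agree. The last assertion follows from $\sum_{n\le N}\varphi(n)\sim3N^2/\pi^2$.
\end{proof}

The order of growth of $N(g)$ remains open, as does the following.

\begin{question}
Does Theorem~\ref{thm:main} hold with $g_0=1$?
\end{question}

An explicit value of $g_0$ would reduce this question to a finite computation.

\end{document}
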